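\documentclass[twocolumn,aps]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Complete protection of non-Gaussian entanglement against fiber dephasing by linear optics and feed-forward}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two-mode states, including non-Gaussian entangled ones, can be sent through a fiber with Raman scattering and dephasing with fidelity arbitrarily close to one, using linear optics and feed-forward. This includes collective dephasing, which Gaussian decoupling pulses cannot remove. A bright pilot is written into the signal modes themselves, weakly tapped, and erased. No spare mode, encoding or postselection is needed. We prove error bounds for quantum and classical baths, and converses for all adaptive protocols built from passive optics, laser light and arbitrary detectors. For static dephasing, infidelity $\epsilon$ costs $\epsilon^{-2}$ pilot photons, up to logarithmic factors. Gaussian dephasing with a $1/f^{\alpha}$ spectrum can be removed for every $\alpha>1$ and for no $\alpha<1$.
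\end{abstract}

\maketitle

\section{Introduction}

Non-Gaussian states are needed for continuous variable quantum communication, because Gaussian operations can neither distill Gaussian entanglement \cite{eisert} nor correct Gaussian errors \cite{niset}. Such states usually carry coherence between different photon numbers, which a random optical phase destroys.

Biswas and Lidar \cite{BL} proposed to protect photon-subtracted squeezed states in a fiber by two means. Phase shifters along the fiber \cite{WL} implement bang-bang (BB) decoupling \cite{BB} of Raman scattering, and a decoherence-free subspace (DFS) takes care of differential dephasing. One term remains: collective dephasing, which couples the total photon number to the bath. They noted that linear-optical BB pulses cannot remove it. The entanglement in their scheme is therefore fully preserved only in special cases, such as low temperature or a fiber length tuned to a known coupling constant.

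Later decoupling schemes meet the same obstacle. Arenz, Burgarth and Hillier \cite{ABH} showed that Gaussian pulses can give a set of modes a common frequency, but cannot average that frequency away. Heinze and K\"onig \cite{HK} achieved this homogenization to arbitrary order, again leaving an unknown common rotation. Other high-order schemes \cite{UDD,KM} need pulses that average the coupling to zero. Operations at the two ends of the fiber have limits as well. Lami and Wilde \cite{LW} proved that a dephased mode has a finite quantum capacity even with two-way classical communication, and the capacity is zero when the phase is uniform. Known remedies use further quantum systems. Pilot tones \cite{pilot} and spectator modes \cite{LC} need an extra mode that sees the same noise. Linear-optical error filtration \cite{gisin,teo} needs parallel channels with independent noise, and postselection. Dephasing inherited from a nonlinear element can be reduced by driving that element \cite{lu}.

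Here we remove the remaining term while the fiber carries only the two signal modes. We displace each mode by a large amplitude, let the dephasing convert it into a small shift, read the shift through a weak tap, and then undo both the displacement and the shift. The receiver applies a phase shift computed from the readings. Since that phase depends on measurement outcomes, the overall operation is not Gaussian, and the no-go results above do not apply. Large echoed displacements have been used before, with a qubit, to amplify dispersive couplings \cite{ECD} and to sense oscillator frequency noise \cite{milne}. Feed-forward from a bright probe is the basis of Refs.~\cite{pilot,LC}. What we add is a proof that the probe can share a mode with an unknown quantum state, even for a quantum bath, together with the limits of all such protocols.

Section~\ref{model} specifies the states and the fiber. Section~\ref{hybrid} gives the protocol and proves the error bounds (\ref{main}) and (\ref{static}). Section~\ref{inhom} proves that there is a threshold at $1/f$ noise, shows that our pilot energy for static dephasing is nearly optimal, and gives numerical estimates.

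\section{Interaction of non-Gaussian entangled states with the fiber}
\label{model}

\subsection{Input states and their entanglement}

The fiber carries modes $a_1,a_2$, with $n_j=a_j^\dag a_j$ and $\hat N=n_1+n_2$. The states of Ref.~\cite{BL} are
\begin{equation}
|\psi_p\rangle\propto\sum_{n\ge0}\sqrt{\frac{(n+p)!}{n!}}\,\zeta^n|n,n+p\rangle,\qquad|\zeta|<1 .
\label{psip}
\end{equation}
We allow any pure state $\psi$, possibly entangled with a reference system, for which
\begin{equation}
\bar n\equiv\langle\psi|(\hat N+4)^4|\psi\rangle^{1/4}<\infty .
\end{equation}
This includes all the states (\ref{psip}).

The bath is initially uncorrelated with the field. We purify its state and treat measurements and feed-forward as controlled unitaries, so that the final state $\Psi_{\rm out}$ is pure. Our figure of merit is
\begin{equation}
\mathcal E=\min_\Xi\|\Psi_{\rm out}-\psi\otimes\Xi\| ,
\end{equation}
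where $\Xi$ is a unit vector of the bath and the measured modes. The output state $\rho$ of the field has fidelity $F=\langle\psi|\rho|\psi\rangle\ge1-\mathcal E^2$.

The same quantity controls the negativity $\mathcal N=(\|\rho^{T_2}\|_1-1)/2$ \cite{vidal}. Let a two-mode input have Schmidt coefficients $s_n$, and let $\Phi_d$ be the maximally entangled state on its first $d$ Schmidt pairs. The partial transpose of $d|\Phi_d\rangle\langle\Phi_d|$ has norm one, so
\begin{equation}
\|\rho^{T_2}\|_1^{1/2}\ge\sqrt{d\langle\Phi_d|\rho|\Phi_d\rangle}\ge\sum_{n<d}s_n-\sqrt d\,\mathcal E .
\end{equation}
As $\mathcal E\to0$, none of the input negativity is lost.

\subsection{Model of the fiber}

We set $\hbar=1$ and label a position by the time $t\in[0,T]$ at which the light reaches it. In the interaction picture, the Hamiltonian of Ref.~\cite{BL} has the form $H_0(t)+V(t)$, with
\begin{eqnarray}
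H_0(t)&=&n_1B_1(t)+n_2B_2(t),\nonumber\\
V(t)&=&a_1^\dag a_2\,C(t)+a_1a_2^\dag\,C^\dag(t).
\label{ham}
\end{eqnarray}
Here $V$ describes Raman scattering. The Hermitian bath operators $B_j$ are linear combinations of the dephasing operators of distinct molecules, so $[B_1(t),B_2(t)]=0$ at equal times. The time dependence includes both the bath dynamics and the inhomogeneity of the fiber. We treat three cases.

(Q) \emph{Quantum bath.} The operators are continuously differentiable, with $\|B_j\|\le J$, $\|C\|\le g$, and $\|\dot B_j\|,\|\dot C\|\le\nu$. We put $w(s)=\nu s$. Operators at different times need not commute, and the bath state is arbitrary.

(C) \emph{Classical noise.} Here $C=0$ and $B_j=\xi_j(t)$ are random processes. With $\|X\|_6=(\mathbb E|X|^6)^{1/6}$, we assume $\|\xi_j(t)\|_6\le J$ and $\|\xi_j(t)-\xi_j(t')\|_6\le w(|t-t'|)$, where $w$ is nondecreasing and $w(s)\to0$ as $s\to0$.

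(S) \emph{Static dephasing.} Here $C=0$ and $B_j=\xi_j$ are constant and unknown, with $|\xi_j|\le J$. This is the residual problem of Ref.~\cite{BL}, where $\xi_j$ is proportional to a conserved phonon number. The thermal distribution of that number can be truncated with exponentially small error.

Collective dephasing is the case $B_1=B_2$. Every Gaussian unitary maps $\hat N$ to a polynomial with positive definite quadratic part, so no average over such pulses cancels it. If $\xi_1=\xi_2$ is static and $\xi_1T$ is uniform modulo $2\pi$, the state (\ref{psip}) arrives diagonal in the Fock basis, with no entanglement.

\section{A hybrid approach with feed-forward}
\label{hybrid}

\subsection{Writing and erasing a pilot}

Divide the fiber into $K$ cells of duration $\ell=T/K$, starting at $t_k=(k-1)\ell$. Each cell consists of a \emph{probe} of duration $2\tau<\ell$ and a \emph{dark stretch} of duration $\ell'=\ell-2\tau$. Choose $\beta>0$ and $0<\eta<1$, and put
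\begin{equation}
\mu=\beta\tau,\qquad r=\sqrt{\eta/K},\qquad\theta=\sqrt{1-r^2}.
\end{equation}
Let $D_j(z)=\exp(za_j^\dag-z^\dag a_j)$. The tap $Z_k$ is a pair of beam splitters that mix each $a_j$ with a fresh vacuum mode $c_{jk}$. It obeys
\begin{equation}
Z_kD_j(z)=D_j(\theta z)D_{c_{jk}}(rz)Z_k ,
\label{tap}
\end{equation}
and its vacuum matrix element in the tapped modes is $\theta^{\hat N}$. The $k$th probe acts on both modes as follows.
\begin{enumerate}
\item At $t_k$, displace by $\beta$.
\item At $t_k+\tau$, displace by $-\beta$, apply $Z_k$, and displace by $-\theta\beta$.
\item At $t_k+2\tau$, displace by $\theta\beta$.
\end{enumerate}
Homodyne detectors measure $y_{jk}=(c_{jk}-c_{jk}^\dag)/2i$, whose vacuum variance is $1/4$. The receiver applies the phase shift
\begin{equation}
U_{\rm ff}=\exp\Big(-i\lambda\sum_{j,k}n_jy_{jk}\Big),\qquad\lambda=\frac{\ell'}{r\mu}.
\end{equation}

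We first put $V=0$. Let $f(t)$ equal $\beta$ and $-\theta\beta$ in the two halves of a probe, and zero elsewhere. Define a bath unitary $W(t)$ by $i\dot W=f^2(B_1+B_2)W$ and $W(0)=1$. Writing the state as $D_1(f)D_2(f)W\Psi$, we find that between taps $\Psi$ evolves under
\begin{equation}
\tilde H(t)=\sum_j\tilde B_j(t)\big[n_j+f(t)(a_j+a_j^\dag)\big],
\label{tilde}
\end{equation}
where $\tilde B_j=W^\dag B_jW$. The pilot drives the bath strongly. However, the drive commutes with $B_j(t)$, so in case (Q) $d\tilde B_j/dt=W^\dag\dot B_jW$. In case (C), $\tilde B_j=B_j$. \emph{Hence the $\tilde B_j$ obey the same bounds $J$ and $w$ as the $B_j$, however bright the pilot is.} The final $W(T)$ can be absorbed into $\Xi$.

\subsection{Cancellation of the dephasing}

Define a reference evolution by two changes in Eq.~(\ref{tilde}). Throughout cell $k$, replace $\tilde B_j(t)$ by $b_{jk}=\tilde B_j(t_k)$. During the probes, also omit the term $n_j$. Note that $[b_{1k},b_{2k}]=0$, although operators of different cells need not commute.

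By Eq.~(\ref{tap}), the reference probe is exactly
\begin{equation}
\prod_jD_j(i\theta\mu b_{jk})\;Z_k\;\prod_jD_j(-i\mu b_{jk})=Q_kZ_k ,
\end{equation}
where $Q_k=\prod_jD_{c_{jk}}(-ir\mu b_{jk})$. The bath operator has been recorded in the tapped modes, and no displacement is left on the signal. A whole cell is $R_kZ_k$, with $R_k=\exp(-i\ell'\sum_jn_jb_{jk})Q_k$.

Let $\Psi_0$ be the initial state, including the vacuum modes. We claim that
\begin{equation}
\langle R_K\cdots R_1\Psi_0|R_KZ_K\cdots R_1Z_1\Psi_0\rangle=\langle\psi|\theta^{K\hat N}|\psi\rangle .
\label{overlap}
\end{equation}
Indeed, $R_K$ cancels. The modes $c_{jK}$ are then in the vacuum on both sides of $Z_K$, which may be replaced by $\theta^{\hat N}$. This factor commutes with every $R_k$, and we repeat the argument. Since $1-\theta^{K\hat N}\le\eta\hat N$, omitting all the taps changes the state by at most $\sqrt{2\eta\langle\hat N\rangle}$ in norm.

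Next, $Q_k^\dag y_{jk}Q_k=y_{jk}-r\mu b_{jk}$. Commuting the $k$th factor of $U_{\rm ff}$ through $Q_k$ thus produces $\exp(i\ell'\sum_jn_jb_{jk})$, which cancels the dephasing in that cell. This factor of $U_{\rm ff}$ commutes with the operators of all other cells. Therefore
\begin{equation}
U_{\rm ff}R_K\cdots R_1=Q_K\cdots Q_1U_{\rm ff}.
\end{equation}
The $Q_k$ do not act on the signal. Also $\|(U_{\rm ff}-1)\Psi_0\|\le\frac12\lambda\sqrt K\,\|\hat N\psi\|$. The error of the reference evolution is consequently at most
\begin{equation}
\mathcal E_1=\sqrt{2\eta\bar n}+\frac{T\bar n}{2\mu\sqrt\eta}.
\label{E1}
\end{equation}

\subsection{Effect of the bath dynamics}

We need a bound on displaced states. Let $\chi_0$ be a unit vector with $\langle(\hat N+4)^4\rangle\le\bar n^4$. Let $z_1,z_2$ be commuting normal bath operators of norm at most $z$, and put $\chi=D_1(z_1)D_2(z_2)\chi_0$. For $u=2,4$,
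\begin{equation}
\|n_j^{u/2}\chi\|\le\|(a_j^\dag+z_j^\dag)^u\chi_0\|\le(\sqrt{\bar n}+z)^u .
\label{mom}
\end{equation}
The first step uses $n_j^u\le a_j^ua_j^{\dag u}$. The second uses the binomial theorem and $\|a_j^{\dag i}\chi_0\|^2\le\langle(\hat N+4)^i\rangle\le\bar n^i$ for $i\le4$.

The taps only remove photons, and the $R_k$ conserve them. In a dark stretch the reference state is therefore of the type $\chi_0$. In a probe it is of the type $\chi$, with $z_j=-isb_{jk}$ and $0\le s\le\mu$. These displacements commute with $a_j+a_j^\dag$, so $\|(a_j+a_j^\dag)\chi\|\le2\sqrt{\bar n}$.

By Duhamel's formula, the distance between the true and reference states is at most the time integral of $\|(\tilde H-H_{\rm ref})\Psi_{\rm ref}\|$. In a dark stretch the integrand is at most $2\bar n\,w(\ell)$. In a probe,
\[
\tilde H-H_{\rm ref}=\sum_j\big[\tilde B_jn_j+f(\tilde B_j-b_{jk})(a_j+a_j^\dag)\big],
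\]
and the integrand is at most $2J(\sqrt{\bar n}+\mu J)^2+4\beta\sqrt{\bar n}\,w(2\tau)$. In case (C) we apply these estimates to each realization and then average with H\"older's inequality. At most three factors of the noise occur, so the $L^6$ bounds suffice. The added error is at most
\begin{eqnarray}
\mathcal E_2&=&2T\bar n\,w(T/K)+8K\mu\sqrt{\bar n}\,w(2\tau)\nonumber\\
&&+\,4K\tau J(\sqrt{\bar n}+\mu J)^2 .
\end{eqnarray}

\subsection{Bang-bang decoupling of the Raman process}

We now restore $V$ in case (Q), and use the phase shifter $\Pi=e^{i\pi n_1}$ of Ref.~\cite{BL}. It commutes with $H_0$ and reverses the sign of $V$. Divide every dark stretch and every half-probe into an even number of equal steps, and apply $\Pi$ after each step. The steps have duration at most $\delta$ in the dark stretches and at most $\delta'$ in the probes.

On the $N$-photon subspace, $V$ is a sum of $N$ one-photon operators of norm at most $g$. Thus $\|V\|\le gN$, and likewise $\|H_0\|\le JN$. In the interaction picture of $H_0$, the derivative of $V$ has norm at most $\nu N+2JgN^2$. Over two steps of duration $s$, the first-order Dyson term is then at most $s^2(\nu N+2JgN^2)$, because the two steps enter with opposite signs. The remainder is at most $2s^2g^2N^2$. Over a stretch of duration $t$, neglecting $V$ therefore changes a state $\chi$ by at most
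\begin{equation}
\kappa\,t\,s\,\|\hat N^2\chi\|,\qquad\kappa=\nu/2+Jg+g^2 .
\end{equation}

We compare the true and reference evolutions one stretch at a time, always acting on the reference state. In the laboratory frame that state is displaced by at most $\beta+\mu J$ during a probe. Equation~(\ref{mom}) and $\hat N^2\le2(n_1^2+n_2^2)$ give the added error
\begin{equation}
\mathcal E_3=\kappa T\delta\,\bar n^2+8\kappa K\tau\delta'(\sqrt{\bar n}+\beta+\mu J)^4 .
\end{equation}

This proves our main result. \emph{In cases (Q) and (C), every input state is transmitted with}
\begin{equation}
\mathcal E\le\mathcal E_1+\mathcal E_2+\mathcal E_3 ,
\label{main}
\end{equation}
\emph{where $\mathcal E_3$ is absent in case (C). For any $T$, $\bar n$ and bounds on the bath, the right side can be made arbitrarily small.} To do so, choose in turn $\eta$ small, $\mu$ large, $K$ large, $\tau$ small at fixed $\mu$, and finally $\delta$ and $\delta'$ small.

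The protocol uses no DFS and no knowledge of the temperature or of the actual couplings. The two modes may even see independent noise. In case (Q) all resources are polynomial in $1/\mathcal E$. One may take $\eta\sim\mathcal E^2$, $\mu\sim\mathcal E^{-2}$, $K\sim\mathcal E^{-1}$, $\tau\sim\mathcal E^6$, $\delta\sim\mathcal E$ and $\delta'\sim\mathcal E^{28}$. These exponents are not optimized, and in this generality the result is one of principle.

\subsection{A single tap for static dephasing}
\label{single}

In case (S) one tap is enough, and the pilot can be erased to high order. We use binomial weights, as in the composite pulses of magnetic resonance \cite{hore}. Consider one mode, with frequency shift $\xi$. Let $m=2M+1\ge3$ and $\tau=\min\{T/m,1/(4J)\}$. At the times $i\tau$, $i=0,\dots,m$, apply the displacements
\begin{equation}
\beta_i=(-1)^{M+i}\,\beta\,\binom mi\Big/\binom{2M}M .
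\end{equation}
Just after the $M$th one, insert a tap with $r=\sqrt\eta$, and multiply all later displacements by $\theta=\sqrt{1-\eta}$.

Put $q=e^{-i\xi\tau}$, so that $|1-q|\le1/4$. Apart from the factor $\theta$ after the tap, the pilot amplitude after the $i$th displacement is $z_i=\sum_{i'\le i}\beta_{i'}q^{i-i'}$. Expand the powers of $q$ in powers of $1-q$. The remaining sums over $i'$ are coefficients of $(1-x)^{m-l-1}$, and for $i\le2M$ we obtain
\begin{equation}
z_i=\frac{(-1)^{M+i}\beta}{\binom{2M}M}\sum_{l=0}^i\binom{2M-l}{i-l}(1-q)^l .
\end{equation}
Hence $|z_i|\le4\beta/3$. At the end, the binomial theorem gives
\begin{equation}
|z_m|=\frac{\beta|1-q|^m}{\binom{2M}M}\le\frac{\beta}{4^m\binom{2M}M}.
\end{equation}
At the tap, $z_M=\beta\sum_lk_l(1-q)^l$ with $k_1=1/2$ and $0\le k_l\le2^{-l}$. For $|\xi|\le J$ this implies
\begin{equation}
\frac{d\,{\rm Im}\,z_M}{d\xi}\ge\beta\tau\Big(\frac{\cos\frac14}{2}-\frac{15}{98}\Big)>0.3\,\beta\tau .
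\label{slope}
\end{equation}
The receiver takes the value $\hat\xi\in[-J,J]$ for which $r\,{\rm Im}\,z_M$ is nearest to the homodyne outcome, and applies $e^{i\hat\xi Tn}$.

Move all displacements to the end of the fiber. The signal is left with a displacement of modulus at most $|z_m|$, and omitting it costs at most $2|z_m|\sqrt{\langle n\rangle+1/2}$. Omitting the beam splitters of both modes, while keeping the displacement $rz_M$ of each tapped mode, costs at most $\sqrt{2\eta\langle\hat N\rangle}$, as in Eq.~(\ref{overlap}). The outcome is then Gaussian, with mean $r\,{\rm Im}\,z_M$ and variance $1/4$. By Eq.~(\ref{slope}), the root mean square of $\hat\xi-\xi$ is at most $5/(3r\beta\tau)$. The remaining operation on the signal is $e^{i(\hat\xi-\xi)Tn}$. For the two modes together,
\begin{eqnarray}
\mathcal E&\le&\sqrt{2\eta\langle\hat N\rangle}+\frac{5T}{3\beta\tau\sqrt\eta}\sum_j\|n_j\psi\|\nonumber\\
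&&+\frac{2\beta}{4^m\binom{2M}M}\sum_j\sqrt{\langle n_j\rangle+1/2}.
\label{static}
\end{eqnarray}
Take $\eta\propto\epsilon$, $m\propto\log(1/\epsilon)$ and $\beta\propto T/(\tau\epsilon)$. \emph{For fixed $JT$ and $\bar n$, static dephasing is removed up to infidelity $\epsilon$ with one tap per mode, $O(\log\epsilon^{-1})$ displacements, and $O(\epsilon^{-2}\log^2\epsilon^{-1})$ pilot photons.}

\section{Effect of fiber inhomogeneity and the limits of linear optics}
\label{inhom}

\subsection{Gaussian fluctuations and general protocols}

Let $C=0$ and $B_1=B_2=\xi(t)$, a stationary Gaussian process of zero mean. Its spectral density is defined by
\begin{equation}
{\rm Var}\int v(t)\xi(t)\,dt=\int|\hat v(\omega)|^2S(\omega)\frac{d\omega}{2\pi},
\end{equation}
which we take to be finite for step functions $v$. If $\int S\,d\omega<\infty$, the process is mean-square continuous and falls under case (C), so Eq.~(\ref{main}) removes it. This covers spectra with an exponential cutoff, such as that of Ref.~\cite{BL} when it is treated as classical noise. We now ask whether some other protocol can handle rougher fluctuations.

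A \emph{linear-optical protocol} is any finite sequence of stations at fixed, possibly coinciding, positions in $[0,T]$. A station applies a passive interferometer to the incoming modes and any number of vacuum modes. It displaces the outputs, makes an arbitrary measurement on some of them, and passes on the rest. Exactly two modes enter each piece of fiber, and two leave the last station. All settings may depend on all earlier outcomes, and there is no postselection. The protocols of Sec.~\ref{hybrid} are of this kind. We say that a protocol has error at most $\epsilon>0$ if $F\ge1-\epsilon$ for every input with $\bar n\le5$.

Let $\phi=(\phi_k)$ list the integrals of $\xi$ over the pieces of fiber, and let $y$ be the record of all outcomes. Given $\phi$ and $y$, a coherent input of amplitude $z\in\mathbb C^2$ stays coherent. It exits with amplitude $Yz+\gamma$, where $\gamma$ and the $2\times2$ contraction $Y$ depend on $(\phi,y)$. The phases enter $Y$ only through the factor $\exp(-i\sum_k\phi_k)$. We need three facts.

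\emph{(i) Leakage.} Compare two runs with coherent inputs and the same record. Let $x$ be the difference of their propagating amplitudes. Let $d_k$ be the difference of the amplitudes that reach the detectors of station $k$, and let $\mathcal D=\sum_k|d_k|^2$, summed over the stations passed so far. Each station conserves $|x|^2+\mathcal D$. The stations at one position act on $x$ by a $2\times2$ contraction $A$. They increase $\mathcal D$ by at most $(1-|\det A|^2)|x|^2\le-|x|^2\ln|\det A|^2$. At the exit, therefore,
\begin{equation}
\mathcal D\le\Gamma\max|x|^2,\qquad\Gamma=-\ln|\det Y|^2 ,
\label{leak}
\end{equation}
where the maximum is over the input and the ends of the pieces.

\emph{(ii) Distinguishability.} Let $P$ and $P'$ be the distributions of the record in the two runs. For any set $\mathcal A$ of records and any $c>0$,
\begin{equation}
P(\mathcal A\text{ and }\mathcal D\le c)\le P'(\mathcal A)+\sqrt c .
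\label{dist}
\end{equation}
To see this, let $P''$ follow $P'$ until the first station that would make $\mathcal D$ exceed $c$, and follow $P$ from that station on. This is well defined because $d_k$ is fixed by the earlier outcomes. For any measurement, the Bhattacharyya coefficient of the two outcome distributions is at least the overlap of the states, here $e^{-|d_k|^2/2}$ \cite{fuchs}. Summing over outcomes from the last station to the first gives $\sum_y\sqrt{PP''}\ge e^{-c/2}$. The total variation distance between $P$ and $P''$ is thus at most $\sqrt{1-e^{-c}}\le\sqrt c$. Finally, $P''=P'$ on records with $\mathcal D\le c$.

\emph{(iii) Typical records.} Put $\sigma=\sqrt{60\epsilon}$ and suppose $\sigma\le10^{-3}$. Let $e_1,e_2$ be the unit vectors of the two modes, and let $G$ be the set of $(\phi,y)$ for which
\begin{equation}
|\gamma|\le\sigma,\qquad|Ye_j-e_j|\le40\sigma\quad(j=1,2).
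\end{equation}
For a coherent input, $F=\mathbb E\exp(-|Yz+\gamma-z|^2)$. By Markov's inequality, $|Yz+\gamma-z|>\sigma$ has probability at most $2\epsilon/\sigma^2=1/30$. Apply this to $z=0$ and $z=e_j/20$. At equal $\phi$, the latter runs have $\mathcal D\le1/400$ relative to the vacuum run, so Eq.~(\ref{dist}) transfers each estimate to that run at a cost of $1/20$. With vacuum input, then,
\begin{equation}
P(G)\ge1-\tfrac3{30}-\tfrac2{20}=0.8 .
\label{good}
\end{equation}
On $G$ we have $\|Y-1\|\le60\sigma\le0.06$, and hence $\Gamma<1/4$. Moreover, if $Y$ and $e^{-i\varphi}Y$ both satisfy the conditions of $G$, with $0\le\varphi\le1$, then $(0.95\,\varphi)(0.96)\le80\sigma$, so that
\begin{equation}
\varphi<100\sigma .
\label{phase}
\end{equation}

\subsection{The threshold at $1/f$ noise}

Assume that
\begin{equation}
\Lambda=\sup_{t\le T}\int\frac{4\sin^2(\omega t/2)}{\omega^2S(\omega)}\frac{d\omega}{2\pi}<\infty .
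\label{Lambda}
\end{equation}
Physically, a sudden step in $\xi$ then cannot be told apart from the noise with certainty. We use such a step, by a finite-dimensional version of Girsanov's change of measure \cite{girsanov}, to defeat any protocol. Put $\varphi_0=\min\{1,T/(2\sqrt\Lambda)\}$ and $h_0=\varphi_0/T$. Suppose, for a contradiction, that $\sigma\le\varphi_0/1000$.

Compare the vacuum run with a modified vacuum run in which $h_0$ is added to $\xi(t)$. The addition is switched off for good at the first time $t_*$ at which $|x|^2+\mathcal D$ reaches $1/16$. If this never happens, $t_*=T$. The quantity $|x|^2+\mathcal D$ is continuous along the fiber and is conserved by the stations. After the switch-off it is conserved by the fiber too. It therefore never exceeds $1/16$.

The modified phases are $\phi'=\phi+h$, where $h_k$ is $h_0$ times the part of the duration of piece $k$ that lies before $t_*$. A phase common to both runs does not affect $|x|$. Hence $h_k$ is determined by the phases and outcomes that precede piece $k$.

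Let $\Sigma$ be the covariance matrix of $\phi$. It is positive definite, since Eq.~(\ref{Lambda}) makes $S$ positive almost everywhere. For a step function $v$ with values $v_k$ on the pieces, the Parseval and Cauchy--Schwarz inequalities give
\[
(v\cdot h)^2=h_0^2\Big(\int_0^{t_*}v\,dt\Big)^2\le h_0^2\Lambda\;v^{\sf T}\Sigma v .
\]
Taking $v=\Sigma^{-1}h$ yields $h^{\sf T}\Sigma^{-1}h\le h_0^2\Lambda\le1/4$.

Write $\Sigma=\mathsf L\mathsf L^{\sf T}$ with $\mathsf L$ lower triangular. In the true run, each component of $\mathsf L^{-1}\phi$ is a standard normal variable given the past. In the modified run, the corresponding component of $\mathsf L^{-1}\phi'$ has its mean shifted by $(\mathsf L^{-1}h)_k$, which the past determines. Given the phases applied so far and the earlier outcomes, the next outcome has the same law in both runs. By the chain rule, the relative entropy of the modified law of $(\phi',y)$ with respect to the true law of $(\phi,y)$ is
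\[
\tfrac12\,\mathbb E\,h^{\sf T}\Sigma^{-1}h\le\tfrac18 .
\]
By Pinsker's inequality \cite{cover}, their total variation distance is at most $1/4$. Equation~(\ref{good}) now shows that $(\phi',y)\in G$ with probability at least $0.55$ in the modified run.

Next regard $\phi'$ as a function of $(\phi,y)$, and apply Eq.~(\ref{dist}) at fixed $\phi$ with $c=1/16$. In the true run, $(\phi',y)\in G$ has probability at least $0.3$. Since $(\phi,y)\in G$ has probability at least $0.8$, both hold for some $(\phi,y)$. There are two possibilities.

If the switch-off occurred, then $|x|^2+\mathcal D=1/16$ at the exit. Equation~(\ref{leak}) and $\Gamma<1/4$ give $|x|^2>3/64$. This contradicts $|x|\le2\sigma$, which holds because both output amplitudes have modulus at most $\sigma$. If it did not occur, the two matrices $Y$ differ by the phase $\varphi_0\ge1000\sigma$, which contradicts Eq.~(\ref{phase}).

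Thus $\sigma>\varphi_0/1000$. \emph{Whenever $\Lambda<\infty$, every linear-optical protocol has}
\begin{equation}
\epsilon\ge c_1\min\{1,\,T^2/\Lambda\},
\label{floor}
\end{equation}
\emph{whatever its number of stations and its pilot energy.} The proof gives $c_1=4\times10^{-9}$, which we have not tried to improve.

For $S(\omega)\propto(\omega_0^2+\omega^2)^{-\alpha/2}$, the variance is finite if and only if $\alpha>1$, and $\Lambda$ is finite if and only if $\alpha<1$. \emph{Hence linear optics removes $1/f^\alpha$ dephasing for every $\alpha>1$, and cannot remove it for any $\alpha<1$.} Our arguments do not decide the case $\alpha=1$.

For a pure power law $S=A_0|\omega|^{-\alpha}$ with $0\le\alpha<1$, both $T^2/\Lambda$ and the variance of the total phase are proportional to $A_0T^{1+\alpha}$. The uncontrolled error is at most $25$ times that variance. Equation~(\ref{floor}) then shows that linear optics gains at most a factor that depends only on $\alpha$.

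\subsection{The minimal pilot energy}

We return to case (S). Suppose that a protocol has error at most $\epsilon$ for every constant $\xi_1=\xi_2\in[-J,J]$. Suppose also that, with vacuum input, the mean photon number in the fiber is at most $N_{\rm p}$ at every position and for every record. Take $\epsilon$ small enough that $\sigma\le10^{-3}$ and $100\sigma\le JT$.

First we show that the taps must be weak. Set $\xi=0$, and refine all measurements to rank one, which leaves the channel unchanged. The Kraus operator $\mathcal K_y$ of a record maps coherent states to multiples of coherent states:
\[
\mathcal K_y\,e^{z\cdot a^\dag}|0\rangle=F_y(z)\,D(\gamma)\,e^{(Yz)\cdot a^\dag}|0\rangle .
\]
Here $F_y$ is analytic and $|F_y(0)|^2=P(y)$ is the probability of the record for vacuum input. Differentiate at $z=0$, and restrict $\mathcal K_y$ to the span of $|0\rangle$ and $a_j^\dag|0\rangle$. After removing $D(\gamma)$, the restriction is a triangular $2\times2$ matrix. Its singular values $s,s'$ thus satisfy $ss'=P(y)|Ye_j|$, while completeness gives $\sum_y(s^2+s'^2)=2$. If this two-dimensional space is maximally entangled with a reference,
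\[
1-\epsilon\le F\le\tfrac14\sum_y(s+s')^2=\tfrac12+\tfrac12\,\mathbb E|Ye_j| .
\]
It follows that $\mathbb E(2-{\rm Tr}\,Y^\dag Y)\le8\epsilon$. Since $|\det Y|^2\ge{\rm Tr}\,Y^\dag Y-1$, Markov's inequality gives $\Gamma\le160\epsilon$ with probability at least $0.9$.

Now compare the vacuum runs at $\xi=0$ and $\xi=100\sigma/T$. An extra phase $h$ in one piece increases $|x|$ by at most $h\sqrt{N_{\rm p}}$, so $|x|\le100\sigma\sqrt{N_{\rm p}}$ throughout. When $\Gamma\le160\epsilon$, Eq.~(\ref{leak}) gives $\mathcal D\le10^8\epsilon^2N_{\rm p}$. By Eq.~(\ref{phase}), the typical sets of records of the two runs are disjoint. By Eq.~(\ref{good}), each has probability at least $0.8$ in its own run. Equation~(\ref{dist}), applied to the first set, gives $0.7\le0.2+10^4\epsilon\sqrt{N_{\rm p}}$. \emph{Every linear-optical protocol for static dephasing therefore needs}
\begin{equation}
N_{\rm p}\ge c_2\,\epsilon^{-2},
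\end{equation}
\emph{with $c_2=2.5\times10^{-9}$. The protocol of Sec.~\ref{single} is optimal in pilot energy up to a factor $O(\log^2\epsilon^{-1})$.}

\subsection{Numerical estimates}

We evaluate Eq.~(\ref{static}) for the example of Ref.~\cite{BL}: a 1 km fiber, the state (\ref{psip}) with $p=1$ and $|\zeta|=0.5$, and a target error of $5\times10^{-2}$. This state has $\langle n_1\rangle=2/3$, $\langle n_2\rangle=5/3$, $\langle n_1^2\rangle=4/3$ and $\langle n_2^2\rangle=11/3$. We take $JT=\pi$, which allows a completely random phase and hence complete loss of the unprotected entanglement.

Choose $m=9$, $\eta=2\times10^{-3}$ and $\beta=1.5\times10^4$, so that $\tau=T/4\pi$. The three terms of Eq.~(\ref{static}) are below $0.097$, $0.096$ and $0.005$. Thus $F>0.96$. Each mode needs ten displacements about 80 m apart and one $0.2\%$ tap. Its pilot contains at most $4\times10^8$ photons, or about 50 pJ at 1550 nm.

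The demanding requirement is accuracy. The displacements must be controlled to better than one part in $10^6$, with a local oscillator that is phase stable along the sequence. The estimate also concerns dephasing alone. Any Raman scattering must be suppressed in the presence of the pilot, which calls for closer phase shifters than the signal alone would need.

\section{Conclusions}

We have shown that displacements, weak taps and a final phase shift remove the dephasing that Gaussian decoupling leaves behind. Combined with phase shifters, they suppress the entire interaction (\ref{ham}) for a bounded quantum bath at any temperature, and for any input with finite $\bar n$. For static dephasing the pilot energy is optimal up to logarithms. For Gaussian fluctuations with a power-law spectrum, the boundary of what linear optics can correct lies at $1/f$ noise.

Like Ref.~\cite{BL}, we have left out photon absorption and the Kerr effect, and we have assumed ideal optical elements. Our converses concern protocols without squeezers, nonclassical ancillas or spare fiber modes. Whether squeezing moves the threshold, and whether exactly $1/f$ noise can be removed, remain open.

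\begin{thebibliography}{99}

\bibitem{eisert} J. Eisert, S. Scheel, and M. B. Plenio, Phys. Rev. Lett. \textbf{89}, 137903 (2002).

\bibitem{niset} J. Niset, J. Fiur\'a\v{s}ek, and N. J. Cerf, Phys. Rev. Lett. \textbf{102}, 120501 (2009).

\bibitem{BL} A. Biswas and D. A. Lidar, Phys. Rev. A \textbf{74}, 062303 (2006).

\bibitem{WL} L.-A. Wu and D. A. Lidar, Phys. Rev. A \textbf{70}, 062310 (2004).

\bibitem{BB} L. Viola and S. Lloyd, Phys. Rev. A \textbf{58}, 2733 (1998); D. Vitali and P. Tombesi, Phys. Rev. A \textbf{59}, 4178 (1999).

\bibitem{ABH} C. Arenz, D. Burgarth, and R. Hillier, J. Phys. A \textbf{50}, 135303 (2017); arXiv:1605.05908.

\bibitem{HK} M. Heinze and R. K\"onig, Phys. Rev. Lett. \textbf{123}, 010501 (2019).

\bibitem{UDD} G. S. Uhrig, Phys. Rev. Lett. \textbf{98}, 100504 (2007); W. Yang and R.-B. Liu, Phys. Rev. Lett. \textbf{101}, 180403 (2008).

\bibitem{KM} L. Kim and M. Marvian, arXiv:2602.05343.

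\bibitem{LW} L. Lami and M. M. Wilde, Nat. Photon. \textbf{17}, 525 (2023).

\bibitem{pilot} B. Qi \emph{et al.}, Phys. Rev. X \textbf{5}, 041009 (2015); D. B. S. Soh \emph{et al.}, Phys. Rev. X \textbf{5}, 041010 (2015).

\bibitem{LC} A. Lingenfelter and A. A. Clerk, arXiv:2212.06821.

\bibitem{gisin} N. Gisin, N. Linden, S. Massar, and S. Popescu, Phys. Rev. A \textbf{72}, 012338 (2005).

\bibitem{teo} Y. S. Teo, S. U. Shringarpure, S. Cho, and H. Jeong, arXiv:2411.11313.

\bibitem{lu} Y. Lu, X. You, Z. Huang, S. L\'eger, J. Koch, and Y. Lu, arXiv:2608.04494.

\bibitem{ECD} A. Eickbusch \emph{et al.}, Nat. Phys. \textbf{18}, 1464 (2022).

\bibitem{milne} A. R. Milne \emph{et al.}, arXiv:2010.04375.

\bibitem{vidal} G. Vidal and R. F. Werner, Phys. Rev. A \textbf{65}, 032314 (2002).

\bibitem{hore} P. J. Hore, J. Magn. Reson. \textbf{55}, 283 (1983).

\bibitem{fuchs} C. A. Fuchs and J. van de Graaf, IEEE Trans. Inf. Theory \textbf{45}, 1216 (1999).

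\bibitem{girsanov} I. V. Girsanov, Theory Probab. Appl. \textbf{5}, 285 (1960).

\bibitem{cover} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. (Wiley, Hoboken, 2006).

\end{thebibliography}
\end{document}
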